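\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\GF}{\mathsf{GF}_2}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}

\title{Learning Every Signed Determinantal Point Process\\ from Quadratically Many Principal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signed determinantal point process (DPP) on $N$ items has a kernel with $K_{j,i}=\pm K_{i,j}$. Known algorithms that recover such a kernel from its principal minors need a genericity assumption. We give a deterministic polynomial time algorithm that works for every signed DPP and queries at most $4N^2$ principal minors, which is optimal up to a constant factor. With $O(N^3)$ queries, the method solves the principal minor assignment problem for every real matrix whose zero pattern is symmetric. Without this symmetry, exponentially many queries are necessary, even for kernels of DPP's.
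\end{abstract}

\section{Introduction}

A determinantal point process (DPP) on $[N]=\{1,\ldots,N\}$ is a random subset whose inclusion probabilities are the principal minors of a matrix $K$, its kernel. When $K$ is symmetric, items repel each other \cite{KT}. To let some pairs attract, Brunel \cite{Bru} introduced \emph{signed} DPP's, for which $K_{j,i}=\pm K_{i,j}$. Each principal minor is the probability of an observable event, so the method of moments leads to the \emph{principal minor assignment problem}: find a matrix with the same principal minors as an unknown one, while looking at few of them.

For symmetric matrices, Rising, Kulesza and Taskar \cite{RKT} solved this problem with $O(N^2)$ queries. Brunel \cite{Bru} solved it for dense signed kernels whose $4$-cycles satisfy a no-cancellation condition, by showing that the minors of order at most four then determine all the others. Brunel and Urschel \cite{BU} removed the density assumption and used $O(N^2)$ queries, but they also need genericity. For instance, they require $|K_{i,j}K_{k,l}|\neq|K_{j,k}K_{l,i}|$ on every $4$-cycle of the adjacency graph. Beyond signed kernels, Chatterjee, Ghosh, Gurjar and Raj \cite{CGGR}, building on \cite{Loe,Ahm}, determined when two \emph{given} matrices have the same principal minors. Reconstruction algorithms are known for two generic classes of dense matrices, due to Griffin and Tsatsomeros \cite{GT} and to Aravind et al.\ \cite{ACGGRS}. The latter work also reconstructs an arbitrary matrix $A$ in randomized polynomial time from a stronger oracle, which evaluates $\det(A+\Lambda)$ for any diagonal $\Lambda$. It leaves open whether an oracle for the principal minors is enough.

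In this work, we remove the genericity assumptions. Every signed DPP can be recovered in deterministic polynomial time from at most $N(N+1)/2+7|E|\le 4N^2$ principal minors, where $E$ is the edge set of the adjacency graph, and $N(N+1)/2$ queries are necessary (Theorem~\ref{thm:signed}). Every matrix with a symmetric zero pattern, and so every dense matrix, can be recovered in deterministic polynomial time from $O(N^3)$ principal minors (Theorem~\ref{thm:pattern}). Finally, general kernels of DPP's require $2^{\lfloor (N-1)/2\rfloor}$ queries (Theorem~\ref{thm:lower}), which answers the question of \cite{ACGGRS} in the negative.

The difficulty is that, without genericity, a submatrix may have exponentially many essentially different solutions, of which only a few extend to the whole matrix. Our main observation is that three suitable overlapping submatrices leave at most four possibilities for the principal minors on their union, and that these possibilities can be constructed. To reach $O(N^2)$ queries, we show that, apart from a constant number per edge, every query can be charged to a new linear equation over $\GF$ on the signs of the entries.

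Section~\ref{sec:def} gives the definitions and the results of \cite{CGGR} that we use. Section~\ref{sec:sol} contains the algorithms and the lower bounds.

\section{Determinantal Point Processes}\label{sec:def}

\subsection{Definitions}

We write $A_J$ for the principal submatrix of $A$ on $J$, and $J+x$, $J-x$ for $J\cup\{x\}$, $J\setminus\{x\}$. Let $\mathbf 1_J$ be the diagonal indicator matrix of $J$. A matrix $K\in\R^{N\times N}$ is \emph{admissible} if some random set $Y\subseteq[N]$ satisfies $\mathbb P[J\subseteq Y]=\det(K_J)$ for all $J$. This holds if and only if $(-1)^{|J|}\det(K-\mathbf 1_J)\ge0$ for all $J$ \cite[Proposition 2]{Bru}.

Let $\CC$ be the set of real matrices with $A_{i,j}\ne0\iff A_{j,i}\neq0$, and let $\TT\subseteq\CC$ be the set of \emph{signed} matrices, those with $A_{j,i}=\pm A_{i,j}$. The \emph{adjacency graph} $G_A$ has an edge $ij$ when $i\neq j$ and $A_{i,j}A_{j,i}\neq0$. It is determined by the minors of order one and two. We call $A$ \emph{connected} if $G_A$ is connected.

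\begin{definition}
Two matrices are \emph{equivalent}, written $A\equiv B$, if $\det(A_J)=\det(B_J)$ for all $J$. They \emph{agree on} $J$ if $A_J\equiv B_J$.
\end{definition}

If $\Lambda$ is a diagonal matrix of indeterminates, $A\equiv B$ means $\det(A+\Lambda)=\det(B+\Lambda)$. Equivalence is preserved by adding a diagonal matrix and, by Jacobi's identity, by inversion.

\subsection{The principal minor assignment problem}

Let $A$ be an unknown matrix in a class $\HH$. A \emph{query} names a set $J$ and returns $\det(A_J)$ exactly. The problem (PMA) is to output a matrix equivalent to $A$. Arithmetic operations, comparisons and square roots have unit cost. We say that $A$ is \emph{known on} $J$ when we hold a matrix equivalent to $A_J$. It is then known on every subset of $J$.

A \emph{cut} of $A\in\R^{V\times V}$ is a set $X$ with $2\le|X|\le|V|-2$ such that the blocks $X\times(V\setminus X)$ and $(V\setminus X)\times X$ have rank at most one. If $A$ is connected, choose an edge $xy$ with $x\in X$, $y\notin X$. The \emph{cut-transpose} $A^X$ is obtained by transposing $A_X$, keeping $A_{V\setminus X}$, and setting
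\begin{equation}\label{eq:ct}
A^X_{i,j}=\frac{A_{y,i}A_{x,j}}{A_{y,x}},\qquad A^X_{j,i}=\frac{A_{j,x}A_{i,y}}{A_{x,y}}\qquad(i\in X,\ j\notin X).
\end{equation}
Up to diagonal similarity, $A^X$ does not depend on the edge $xy$, depends only on the diagonal similarity class of $A$, and is the transpose of $A^{V\setminus X}$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CGGR}}]\label{thm:cggr}
If $A$ is connected, then $B\equiv A$ if and only if $B$ is diagonally similar to a matrix obtained from $A$ by a sequence of cut-transposes and transpositions. Equivalence of any two given matrices can be tested in deterministic polynomial time.
\end{theorem}

The first part is stated in \cite{CGGR} for pairs of irreducible matrices. It applies here because a matrix equivalent to a connected one is connected, hence irreducible.

\begin{lemma}\label{lem:select}
Given $k$ matrices, at least one of which is equivalent to $A_U$, we can find such a one in polynomial time with at most $k-1$ queries.
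\end{lemma}

\begin{proof}
Keep one matrix from each equivalence class. For two remaining matrices $B,B'$, delete indices greedily, using Theorem~\ref{thm:cggr}, to get a minimal set $T$ on which they do not agree. Then $\det(B_T)\neq\det(B'_T)$, so the query $T$ eliminates at least one of them.
\end{proof}

We call such a minimal set $T$ a \emph{critical set} for $B$ and $B'$.

\section{Solving the principal minor assignment problem}\label{sec:sol}

\subsection{Preliminaries: PMA with a dominating vertex}

A vertex $0$ is \emph{dominating} in $A$ if $e_j:=A_{0,j}A_{j,0}\ne0$ for all $j\neq0$. Dividing row $j$ by $A_{j,0}$ and column $j$ by $A_{0,j}$ then turns $A$ into
\begin{equation}\label{eq:border}
\begin{pmatrix}A_{0,0}&1\cdots1\\ \begin{smallmatrix}1\\ \vdots\\ 1\end{smallmatrix}&\hat A\end{pmatrix},\qquad \hat A_{j,k}=\frac{A_{j,k}}{A_{j,0}A_{0,k}},
\end{equation}
and divides each principal minor by a product of $e_j$'s. The minors of $A$ on the subsets of $\{0,j,k\}$ give $e_j$, $\hat A_{j,j}$, $\hat A_{j,k}\hat A_{k,j}$ and $\hat A_{j,k}+\hat A_{k,j}$. Hence they determine the unordered pair $\{\hat A_{j,k},\hat A_{k,j}\}$.

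\begin{proposition}\label{prop:dom}
PMA can be solved in deterministic polynomial time for all matrices with a dominating vertex.
\end{proposition}

\begin{proof}
Let $X$ be the index set of $\hat A$. A \emph{candidate} on $R\subseteq X$ is a matrix with the same diagonal and the same unordered pairs as $\hat A_R$. Two candidates are in the same \emph{class} if they become equivalent when bordered as in \eqref{eq:border}. We must find a member of the class of $\hat A$. This is trivial if $|X|\le2$, and Lemma~\ref{lem:select} does it on any subset of bounded size.

For a candidate $B$ on $R$, put $\langle i,j\rangle=(B_{i,j},B_{j,i})$. A set $M\subseteq R$ is a \emph{module} if $\langle i,k\rangle=\langle j,k\rangle$ for all $i,j\in M$ and $k\notin M$. It is \emph{nontrivial} if $1<|M|<|R|$. We call $B$ \emph{prime} if $|R|\ge3$ and $B$ has no nontrivial module. To \emph{reverse} $M$ is to transpose the block $B_M$. The cuts of the bordered matrix that avoid $0$ are the nontrivial modules, and \eqref{eq:ct} with $y=0$ is a reversal. By Theorem~\ref{thm:cggr}, the class of $B$ is its orbit under reversals of modules, $R$ included. In particular, a prime $B$ has class $\{B,B^\top\}$.

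\emph{Step 1: it suffices to find a nontrivial module $M$ of some $B$ in the class of $\hat A$.} Pick $m\in M$ and solve the problem recursively on $M$ and on $(X\setminus M)+m$. Substitute the first solution for $m$ in the second, so that $M$ is a module. The result is in the class of $B$. Indeed, a module of $B_M$ is a module of $B$. The reversal of a module $M'$ on $(X\setminus M)+m$ lifts to the reversal of $M'$ if $m\notin M'$, and otherwise to the reversal of $M'\cup M$ followed by that of $M$. There are $O(|X|)$ recursive calls in total.

\emph{Step 2: some $\hat A_R$ with $|R|\in\{3,4\}$ is prime.} We grow $R$, following Ehrenfeucht and Rozenberg \cite{ER}. Let $\hat A_R$ be prime and $x\notin R$. A nontrivial module on $R+x$ is either $R$ or a pair $\{r,x\}$. There is at most one, since otherwise a pair $\{r,r'\}$ or a set $R-r$ would be a module on $R$. Reversing it keeps it a module and keeps $R$ prime. So the class on $R+x$ has at most four members, all with the same nontrivial module, if any.

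Suppose we know these classes for all $x$. If $F$ consists of at most three further vertices, we can list at most $4^3\cdot2^3$ candidates on $R\cup F$ that include $\hat A_{R\cup F}$, and apply Lemma~\ref{lem:select}. Hence we can test whether $R\cup F$ is prime for some $F$ of size one or two. If so, we replace $R$ by $R\cup F$ and compute the new classes on the sets $R+x$. If $R$ reaches $X$, we are done.

Otherwise the growth stops. Say that $x\notin R$ has type $\infty$ or type $r$ according as the module on $R+x$ is $R$ or $\{r,x\}$. Let $x,y$ have different types, and take a nontrivial module on $R+x+y$. It meets $R$ in $\emptyset$, a single vertex or $R$. As the types differ, up to exchanging $x$ and $y$ it is either $\{r,y\}$ with $y$ of type $r$, or $R+y$ with $x$ of type $\infty$. It follows that, in $\hat A$, $\langle x,y\rangle=\langle r,r'\rangle$ for types $r,r'$, and $\langle x,y\rangle=\langle x,r\rangle$ for types $\infty,r$. So each $r$ forms a module of $\hat A$ with the vertices of type $r$, and the vertices not of type $\infty$, including $R$, form a module. One of these modules is nontrivial.

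\emph{Step 3: no submatrix of order $3$ or $4$ is prime.} Every prime matrix has a prime principal submatrix of order $3$ or $4$ \cite{ER}. So a minimal module with at least two elements is a pair. We can therefore find $a,b$ such that, for every $z$, the pair $\{a,b\}$ is a module of some member of the class on $\{a,b,z\}$. We claim that $\{a,b\}$ is a module of some member of the class of $\hat A$.

Let $D$ be the set of $z$ with $\langle a,z\rangle\neq\langle b,z\rangle$ in $\hat A$, and assume $D\neq\emptyset$. Put $\alpha=\langle a,b\rangle$ and $\bar\alpha=\langle b,a\rangle$. If a triple has at most one nontrivial module, all members of its class have the same modules. So for $z\in D$ both $\{a,z\}$ and $\{z,b\}$ are modules of the triple, that is, $\langle a,z\rangle=\langle z,b\rangle=\alpha\ne\bar\alpha$. Let $w\notin D+a+b$, put $\beta=\langle w,a\rangle=\langle w,b\rangle$ and $\gamma=\langle w,z\rangle$, and suppose $\beta\neq\gamma$. Since $\{a,z,w\}$ is not prime, $\gamma=\alpha$ or $\beta=\bar\alpha$. Since $\{b,z,w\}$ is not prime, $\gamma=\bar\alpha$ or $\beta=\alpha$. All four combinations are impossible. Hence $D+a+b$ is a module, and so is $D+b$. Reversing $D+b$ makes $\{a,b\}$ a module.
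\end{proof}

Related reversals were used for skew-symmetric matrices by Boussa\"iri and Chergui \cite{BC}.

\subsection{PMA when $\HH=\CC$}

\begin{theorem}\label{thm:pattern}
PMA can be solved for every $A\in\CC$ in deterministic polynomial time with $O(N^3)$ queries.
\end{theorem}

Let $0,u_1,u_2,u_3$ be distinct elements of a set $U$, and let $O$ be the rest of $U$. For $B\in\R^{U\times U}$, let $C(B)$ be the $4\times4$ Schur complement of $(B+\Lambda)_O$ in $B+\Lambda$. It is a matrix of rational functions, and
\begin{equation}\label{eq:schur}
\det\big((B+\Lambda)_{O\cup J}\big)=\det\big((B+\Lambda)_O\big)\det\big(C(B)_J\big),\qquad J\subseteq\{0,u_1,u_2,u_3\}.
\end{equation}

\begin{lemma}\label{lem:four}
Suppose that $0$ is dominating in $C(A_U)$, and that $B$ agrees with $A$ on each $U-u_i$. Then $C(B)$ and $C(A_U)$ have the same diagonal, the same products $e_j$, and the same three unordered pairs $\{\hat C_{j,k},\hat C_{k,j}\}$. Such matrices $B$ fall into at most four equivalence classes.
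\end{lemma}

\begin{proof}
By \eqref{eq:schur}, the two Schur complements have the same minors on the subsets of each $\{0,u_j,u_k\}$. This gives the first claim. The three pairs can be ordered in eight ways, and reversing all three does not change $\det C(B)$. So $\det(B+\Lambda)$ takes at most four values.
\end{proof}

The next lemma makes these classes explicit. Passing to $(A+D)^{-1}$ for a diagonal $D$ is a device from \cite{Loe,CGGR,ACGGRS}. Here the adjacency graph tells us how to choose $D$.

\begin{lemma}\label{lem:glue}
Let $A\in\CC$ and $U=W\cup\{u_1,u_2,u_3\}$, a disjoint union. Assume that $W$ induces a connected subgraph of $G_A$, that each $u_i$ has a neighbor in $W$, and that $A$ is known on each $U-u_i$. Then we can compute, in polynomial time and without queries, at most four pairwise inequivalent matrices that agree with $A$ on each $U-u_i$, one of which is equivalent to $A_U$.
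\end{lemma}

\begin{proof}
Assume $A=A_U$. Number the vertices $0,\ldots,n-1$, those of $W$ first, so that each $k\ge1$ has a smallest neighbor $p(k)<k$. Note that $p(u_i)\in W$. Put $\omega_0=1$, $\omega_k=k-p(k)$ and $D=\diag(t^{\omega_k})$. In powers of $1/t$,
\[
(A+D)^{-1}=\sum_{\ell\ge0}(-1)^\ell D^{-1}(AD^{-1})^\ell .
\]
Its $(0,j)$ entry is a sum over walks from $0$ to $j$ in $G_A$, loops allowed, in which each visit to $k$ contributes a factor $t^{-\omega_k}$. A step from $i$ to $k$ has $\omega_k\ge k-i$, with equality only if $i=p(k)$. So the path $0,\ldots,p(p(j)),p(j),j$ is the unique walk of least total weight, and the entry is not identically zero. The same holds for the $(j,0)$ entry, by reversing the walks. It also holds for the entries $(0,u_i)$ and $(u_i,0)$ of $C(A)$ at $\Lambda=D$, because they are sums over the walks with interior in $O=W-0$, and the lightest path is one of these.

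Thus Lemma~\ref{lem:four} applies. Moreover, outside the roots of $2n+6$ nonzero polynomials of degree at most $n^2$, every $t$ is \emph{good}: $A+D$ and $(A+D)_O$ are invertible, and $0$ is dominating both in $P=(A+D)^{-1}$ and in $C(A)$ at $\Lambda=D$.

The matrix that we hold on $U-u_i$ gives formulas for the two rational functions in the pair $\{\hat C_{j,k},\hat C_{k,j}\}$, where $\{i,j,k\}=\{1,2,3\}$. Guess the order of each of the three pairs. For the correct guess, \eqref{eq:border} and \eqref{eq:schur} let us evaluate $\det(A+\Lambda)$ in polynomial time at every point where $\det((A+\Lambda)_O)$ and the three $e_j$ are nonzero. If $t$ is good, this covers all but $O(n)$ points of each line $\Lambda=D+s\mathbf 1_J$. Interpolation then gives the coefficient of $s^{|J|}$, which is
\[
\det\big((A+D)_{U\setminus J}\big)=\det(A+D)\det(P_J).
\]
So we can simulate queries to $P$. Proposition~\ref{prop:dom} returns some $P'\equiv P$, and $P'^{-1}-D\equiv A$.

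Run this for all eight guesses and all integers $1\le t\le(2n+6)n^2+1$, abandoning any run that fails or exceeds the time bound. Keep the outputs that agree with $A$ on each $U-u_i$, one per equivalence class. By Lemma~\ref{lem:four}, at most four remain.
\end{proof}

\begin{algorithm}[t]
\caption{Find a matrix equivalent to a connected $A\in\CC$}\label{alg}
\begin{algorithmic}[1]
\STATE Query all minors of order one and two.
\STATE Order the vertices $v_1,\ldots,v_N$ so that every initial segment is connected.
\FOR{$k=2,\ldots,N-1$}
\STATE Put $v=v_{k+1}$. Reorder $v_1,\ldots,v_k$ as $s_1,\ldots,s_k$, with $s_1$ adjacent to $v$ and every initial segment connected.
\FOR{$j=1,\ldots,k-1$}
\STATE Put $W=\{s_1,\ldots,s_j\}$ and $u=s_{j+1}$.
\STATE\label{line:start} Let $W'$ be the interior of a shortest $u$--$v$ path whose interior is nonempty and lies in $W$. Learn $A$ on $W'+u+v$.
\WHILE{$W'\neq W$}
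\STATE Choose $z\in W\setminus W'$ with a neighbor in $W'$. Apply Lemma~\ref{lem:glue} to $W'$ and $u,v,z$.
\STATE\label{line:select} Select the correct matrix by Lemma~\ref{lem:select}, and add $z$ to $W'$.
\ENDWHILE
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
The matrix $A$ is block diagonal along the components of $G_A$. Apply Algorithm~\ref{alg} to each block. By induction, at the start of iteration $(k,j)$ the matrix is known on $W+u\subseteq\{v_1,\ldots,v_k\}$ and on $W+v$. We check that it is known on $W+u+v$ at the end.

In line~\ref{line:start}, the set $W'+u+v$ induces a path or, if $uv$ is an edge, a chordless cycle. On a path, all principal minors depend only on the diagonal and the products $A_{a,b}A_{b,a}$. On a cycle, they depend in addition on the sum of the products of the entries along the two orientations. One query gives this sum. The product of the two terms is known, so a quadratic equation gives both, and we can write down an equivalent matrix.

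In the while loop, $A$ is known on $W'+u+v$, on $W'+z+u\subseteq W+u$ and on $W'+z+v\subseteq W+v$. So Lemma~\ref{lem:glue} applies. Each pair $\{u,v\}$ occurs in at most one iteration, which makes at most $1+3(N-3)$ queries.
\end{proof}

\subsection{PMA when $\HH=\TT$}

We now come to the main result.

\begin{theorem}\label{thm:signed}
Let $K\in\TT$ be admissible, or have no zero on its diagonal, and let $E$ be the edge set of $G_K$. A deterministic polynomial time algorithm finds $H\in\TT$ with $H\equiv K$, using at most
\[
\frac{N(N+1)}2+7|E|\le4N^2
\]
queries. Conversely, every deterministic algorithm for PMA makes at least $N(N+1)/2$ queries on some admissible $K\in\TT$.
\end{theorem}

The minors of order one and two give the diagonal, the magnitudes $|K_{i,j}|$ and, for $ij\in E$, the sign $\eps_{ij}=K_{j,i}/K_{i,j}$. A cycle is \emph{positive} or \emph{negative} according to the product of the $\eps_{ij}$ along it. A \emph{signing} on $U$ is a matrix with the same diagonal, magnitudes and $\eps_{ij}$ as $K_U$. We encode it by its signs, as a vector over $\GF$ with one coordinate per edge. Its \emph{class} is the set of signings equivalent to it. A \emph{switching} is a similarity by a diagonal $\pm1$ matrix.

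By \eqref{eq:ct}, a cut-transpose of a signing multiplies the two entries of each edge $ij$ by
\begin{equation}\label{eq:delta}
\delta_X(ij)=\begin{cases}\eps_{ij}&i,j\in X,\\ \eps_{iy}\eps_{xy}&i\in X,\ j\notin X,\\ 1&i,j\notin X.\end{cases}
\end{equation}
So switchings, transposition and cut-transposes all act on sign vectors as translations. If $U$ is connected, Theorem~\ref{thm:cggr} shows that the class of a signing is its orbit under these operations. It also shows that any $B\equiv K_U$ is diagonally similar to a signing, so that
\begin{equation}\label{eq:sym}
\big(\operatorname{sign}(B_{i,j})\,|K_{i,j}|\big)_{i,j\in U}
\end{equation}
is a signing equivalent to $K_U$. In particular, Theorem~\ref{thm:pattern} already yields a solution in $\TT$ for every $K\in\TT$. It remains to save queries.

\subsubsection{Squares and tournaments}

A \emph{square} is a splitting $ab|cd$ of four vertices such that $a,c,b,d$ is a positive cycle of $G_K$ and $|K_{a,c}K_{b,d}|=|K_{a,d}K_{b,c}|$. It is \emph{flat} in a signing $L$ if $L_{a,c}L_{b,d}=L_{a,d}L_{b,c}$. Flatness is one affine equation over $\GF$, and it is invariant under switching and transposition.

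\begin{fact}\label{fact:cut}
Let $X$ be a cut of some signing on a connected set.
\begin{enumerate}[label=(\alph*),nosep]
\item The edges leaving $X$ form a complete bipartite graph, and any two vertices from each of its sides form a square. The set $X$ is a cut of a signing $L$ if and only if all these squares are flat in $L$.
\item The operation $L\mapsto L^X$ can change the flatness of a square only if $X$ splits its four vertices into two pairs, and does so differently from the square.
\end{enumerate}
\end{fact}

Part (a) restates the rank conditions. For (b), if $X$ does not contain exactly two of the four vertices, \eqref{eq:delta} acts on them as a switching, possibly with a transposition. If $X$ splits them as the square does, the square is flat before and after.

Call $Z$ a \emph{tournament set} if there are $\mu_i>0$ and $c_i=\pm1$ such that $|K_{i,j}|=\mu_i\mu_j$ and $\eps_{ij}=-c_ic_j$ for all distinct $i,j\in Z$. A triangle is a tournament set exactly when it is negative, and it then determines its $\mu_i$, and its $c_i$ up to a common sign. Dividing the entry $(i,j)$ of a signing on $Z$ by $c_i\mu_i\mu_j$ gives $S+\diag(d)$, where $S$ is skew-symmetric with off-diagonal entries $\pm1$. Write $i\to j$ if $S_{i,j}=1$. We say that $a$ is \emph{between} $b$ and $c$ if $b\to a\to c$ or $c\to a\to b$.

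A tournament set $T$ of size four is a \emph{diamond} if $\Pf(S_T)^2=9$. This depends only on the class of the signing on $T$. A tournament set is \emph{transitive} if it contains no diamond. The following facts are standard (see, e.g., \cite{ZY}).

\begin{fact}\label{fact:tour}
Let $Z$ be a tournament set and $w\in Z$. Switch so that $w\to z$ for all $z\neq w$.
\begin{enumerate}[label=(\alph*),nosep]
\item $\{w,a,b,c\}$ is a diamond if and only if $a,b,c$ form a directed cycle. The square $wa|bc$ is flat if and only if $a$ is not between $b$ and $c$. So a diamond has no flat square, and a transitive set of size four has exactly two.
\item Every $\Pf(S_I)$ with $|I|$ even is odd. If no diamond contains $w$, then $\to$ is a linear order, all these Pfaffians are $\pm1$, and $Z$ is transitive.
\item If $|Z|=5$, then $Z$ contains zero or two diamonds.
\end{enumerate}
\end{fact}

For (a), the Pfaffian is $\pm(S_{a,b}+S_{b,c}+S_{c,a})$. For (b), count perfect matchings, and expand along the first row. For (c), inspect the four tournaments on $Z-w$.

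\begin{lemma}\label{lem:square}
If a square is flat in exactly one of two equivalent signings on its four vertices, then these vertices form a transitive tournament set.
\end{lemma}

\begin{proof}
By the Leibniz formula, the principal minors determine, on each vertex set, the sum of the products of the entries along the oriented cycles through that set. The two orientations of a negative cycle cancel. Let $\pi_0$ be the product along the square $ab|cd$. Its sign decides flatness. The other two $4$-cycles use $ab$ and $cd$, and are both positive or both negative. Since $\pi_0$ differs in the two signings, they must be present and positive.

Their products $\pi_1,\pi_2$ satisfy $|\pi_1|=|\pi_2|$. Both $\pi_0+\pi_1+\pi_2$ and $\pi_0\pi_1\pi_2$ are the same in the two signings, the latter because each edge occurs twice in it. As $\pi_0$ changes sign, $\pi_1+\pi_2$ is $0$ in one signing and $\pm2\pi_1$ in the other. Hence $|\pi_0|=|\pi_1|$, and the magnitudes have the form $\mu_i\mu_j$. As all $4$-cycles are positive, the triangles are all positive or all negative. Positive triangles would determine $\pi_0$, so they are negative and we have a tournament set. It has a flat square, so it is not a diamond.
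\end{proof}

\subsubsection{Classes that are affine spaces}

\begin{definition}
A signing on a connected set is \emph{rigid} if no member of its class has two cuts that split a transitive set of size four into pairs in two different ways.
\end{definition}

\begin{lemma}\label{lem:rigid}
The class of a rigid signing is an affine space over $\GF$, and equations for it can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $X,X'$ be cuts of a member $M$ of the class. If $X'$ were not a cut of $M^X$, then by Fact~\ref{fact:cut} some square across $X'$ would stop being flat, and $X$ would split it differently. By Lemma~\ref{lem:square}, this contradicts rigidity. So all members have the same cuts. The class is therefore a coset of the space spanned by the switchings, the vector $\eps$ and the vectors $\delta_X$. The Appendix shows how to find a spanning set of polynomial size.
\end{proof}

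\begin{lemma}\label{lem:critical}
Let $T$ be a critical set for two signings $L,L'$. Then $T$ is connected. Moreover, $L_T$ is rigid unless $|T|=4$ and $T$ is transitive in $L$ and a diamond in $L'$.
\end{lemma}

\begin{proof}
If $T$ were disconnected, both determinants would be the same product of smaller minors. Suppose that $L_T$ is not rigid. After replacing it by an equivalent signing, it has two cuts that split a transitive set $T_0=\{0,1,2,3\}$ as $01|23$ and $03|12$. Consider the Schur complements $C=C(L_T)$ and $C'=C(L'_T)$ on $T_0$. As the indeterminates on $T\setminus T_0$ tend to infinity, their off-diagonal entries tend to those of $L$ and $L'$. In particular, $0$ is dominating.

An off-diagonal block of rank at most one keeps this property when a vertex is eliminated. Hence
\[
\hat C_{1,2}=\hat C_{1,3}=\hat C_{2,3}=:\alpha,\qquad \hat C_{2,1}=\hat C_{3,1}=\hat C_{3,2}=:\alpha',
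\]
and the limits of $\alpha$ and $\alpha'$ are opposite and nonzero. By Lemma~\ref{lem:four}, each pair of $\hat C'$ is $\{\alpha,\alpha'\}$, so the positions of $\alpha$ in $\hat C'$ define a tournament on $\{1,2,3\}$. If it is a linear order, then $\hat C'$ is obtained from $\hat C$ by reversing modules. This gives $\det C'=\det C$ and $L'_T\equiv L_T$, which is false. So it is a directed cycle, and passing to the limit shows that $T_0$ is a diamond in $L'$. By minimality, $T=T_0$.
\end{proof}

The exception in Lemma~\ref{lem:critical} is real: the three patterns of flat squares of a transitive set affinely span the pattern of a diamond. So learning that a set is transitive need not give a new equation. The next two lemmas deal with this case.

\begin{lemma}\label{lem:five}
Let $T=\{w,u,v,z\}$ be a tournament set, and let $x\notin T$ be adjacent to $u$ and $v$. Let $L,L'$ be signings on $T+x$ that agree on every set omitting one of $u,v,z$. Assume that $T$ is transitive in $L$ and a diamond in $L'$. Then either some square of $T$ is flat throughout the class of $L$, or $\{x,u,v,z\}$ is a tournament set and a diamond in $L'$.
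\end{lemma}

\begin{proof}
Suppose that no square of $T$ is flat throughout the class. By Fact~\ref{fact:cut}(b), the cuts of the members of the class then split $T$ into pairs in at least two ways. Each such cut has a side of size two inside $T$. So we can write $T=\{t,t',t'',s\}$, where $\{t,t'\}$ and $\{t,t''\}$ are cuts of members of the class. The vertex $x$ is adjacent to one of $t,t',t''$. By Fact~\ref{fact:cut}(a), it is adjacent to all three, and the parameters $\mu,c$ of $T-s$ extend to make $T-s+x$ a tournament set.

\emph{Case 1: $T+x$ is a tournament set.} In a member with the cut $\{t,t'\}$, the sets $T+x-t$ and $T+x-t'$ have the same number of flat squares. So both or neither are diamonds in $L$. The same holds with $t''$ in place of $t'$. By Fact~\ref{fact:tour}(c), none of these three sets is a diamond. Neither is $T$, so $L$ has no diamond. But $L'$ has a second diamond besides $T$. It cannot omit $u$, $v$ or $z$, so it is $\{x,u,v,z\}$.

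\emph{Case 2: $T+x$ is not a tournament set.} For distinct $p,q\in T-s$, the splitting $xs|pq$ is a square. The set $\{x,s,p,q\}$ is not a tournament set, since otherwise the pair $xs$ would fit the parameters $\mu,c$ too. By Lemma~\ref{lem:square}, the flatness of $xs|pq$ depends only on the class on $\{x,s,p,q\}$. Thus $xs|tt'$ and $xs|tt''$ are flat in $L$. If two of the three squares $xs|pq$ are flat, so is the third. At least two of them omit one of $u,v,z$, so all three are flat in both $L$ and $L'$. Hence, in both signings, replacing $s$ by $x$ in $T$ preserves the flat squares. So $T-s+x$ is transitive in $L$ and a diamond in $L'$. It must then contain $u,v,z$, which means that $s=w$.
\end{proof}

\begin{lemma}\label{lem:batch}
Suppose that $K$ has no zero on its diagonal. Let $Z+u+v$ be a tournament set such that $Z+u$ and $Z+v$ are transitive in $K$. Fix $w\in Z$, and let $\Omega$ be the set of $z\in Z-w$ for which $\{w,u,v,z\}$ is a diamond in $K$.
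\begin{enumerate}[label=(\alph*),nosep]
\item If $\Omega\neq\emptyset$, then $z\in\Omega$ if and only if $wz|uv$ is not flat in $K$.
\item Given $\Omega$, we can write down a signing that agrees with $K$ on $Z+u+v$.
\item Four queries decide whether $\Omega=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Switch as in Fact~\ref{fact:tour}. Then $Z-w$ is linearly ordered, and each of $u,v$ can be inserted into this order. If no vertex is between $u$ and $v$, or if the arc joining them agrees with their positions, the whole tournament is a linear order and $\Omega=\emptyset$. Otherwise $\Omega$ is the set of vertices between $u$ and $v$. This proves (a).

For (b), take a linear order of the form $w,u,\Omega,v$, followed by the other vertices, and reverse the arc $uv$ if $\Omega\ne\emptyset$. Up to scalar factors, the tournament on $Z-w+u+v$ is the matrix $\hat K$ of \eqref{eq:border} with dominating vertex $w$. Any two linear orders are related by reversals of modules. If $\Omega\neq\emptyset$, then $\Omega$ and $\Omega+u+v$ are modules, and both $\Omega$ and the tournament obtained by contracting $\Omega+u+v$ are linear orders. So our tournament is obtained from the true one by reversing modules.

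For (c), recall that $\det(S+\diag(d))_J=\sum_I\Pf(S_I)^2\prod_{i\in J\setminus I}d_i$, where $I$ ranges over the even subsets of $J$. Subtracting $\frac12\prod_{i\in J}(d_i+1)+\frac12\prod_{i\in J}(d_i-1)$, we see that one query gives
\[
\Delta(J)=\sum_I\big(\Pf(S_I)^2-1\big)\prod_{i\in J\setminus I}d_i .
\]
Split $Z-w$ into $Z^+$ and $Z^-$ according to the sign of $d_z\neq0$, and take $J=Z^\pm+w+u+v$. Then $\Delta(J)-d_w\Delta(J-w)$ is the part of the sum with $w\in I$. By Fact~\ref{fact:tour}(b), $\Pf(S_I)^2\ge1$, with equality unless $u,v\in I$. In the remaining terms, $J\setminus I$ is a subset of $Z^\pm$ of fixed parity, so no cancellation occurs. The quantity is therefore nonzero if $\Omega$ meets $Z^\pm$, and it is zero if $\Omega=\emptyset$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:signed}}

If $K$ is admissible and $K_{i,i}=0$, then every principal minor containing $i$ vanishes. We give $H$ a zero row and column there and delete $i$. So assume that the diagonal has no zero.

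We run Algorithm~\ref{alg} on each component, converting all matrices to signings by \eqref{eq:sym}. In Lemma~\ref{lem:glue}, this is done before the final filtering, and outputs that do not become signings are dropped. We also maintain a system $\Sigma$ of affine equations over $\GF$ satisfied by the sign vector of $K$. It is initially empty. We make \emph{progress} when we add equations that shrink its solution set, which can happen at most $|E|$ times. Two lines of the algorithm are modified.

\medskip\noindent\emph{Line~\ref{line:start}.} If no $w\in W$ forms a negative triangle with $u$ and $v$, the line is unchanged. Otherwise, start from $Z=\{w\}$ for such a $w$. Add vertices of $W$ to $Z$, for as long as possible, while keeping
\begin{equation}\label{eq:Z}
Z+u+v\text{ a tournament set, and }Z+u,\ Z+v\text{ transitive in }K.
\end{equation}
This needs no query, as $K$ is known on $W+u$ and $W+v$. Use four queries to decide whether the set $\Omega$ of Lemma~\ref{lem:batch} is empty. If it is not, go through the vertices $z\in Z-w$. When $\Sigma$ determines the flatness of $wz|uv$, we know whether $z\in\Omega$. When it does not, the query $\{w,u,v,z\}$ tells us, and by Lemma~\ref{lem:batch}(a) recording this flatness is progress. We now know $K$ on $Z+u+v$, and we set $W'=Z$.

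\medskip\noindent\emph{Line~\ref{line:select}.} Compute a critical set for each pair of the at most four signings in the list. Discard a signing $L$ if, for one of its critical sets $T$, no solution of $\Sigma$ agrees with $L$ on $T$. This can be tested by enumeration if $|T|\le4$, and by Lemmas~\ref{lem:rigid} and~\ref{lem:critical} otherwise. The correct signing is never discarded. If it is the only one left, no query is made. Otherwise, we identify it with at most three queries, and we claim that we can then make progress.

Let $L$ be the correct signing, $L'$ another one that was not discarded, and $T$ their critical set. Some solution $M$ of $\Sigma$ agrees with $L'$ on $T$. If $L_T$ is rigid, add the equations of its class to $\Sigma$. They hold for $K$ and fail for $M$, so this is progress.

If not, Lemma~\ref{lem:critical} shows that $|T|=4$ and that $T$ is transitive in $L$ and a diamond in $L'$, hence also in $M$. Since $L$ and $L'$ agree on all sets omitting one of $u,v,z$, we have $T=\{w',u,v,z\}$ with $w'\in W'$. The triangle $w'uv$ is negative, so the set $Z\subseteq W'$ was constructed. Apply Lemma~\ref{lem:five} on $T+x$ for each $x\in Z\setminus T$. If for some $x$ a square of $T$ is flat throughout the class of $L_{T+x}$, which we check by enumeration, add this equation to $\Sigma$. It holds for $K$ and fails for the diamond $M_T$, so this is progress.

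Otherwise, $\{x,u,v,z\}$ is a tournament set and a diamond in $L'$ for every $x\in Z$. Its parameters agree with those of $Z+u+v$ on the triangle $xuv$, and $\mu_z,c_z$ are fixed by the edge $uz$. So $Z+z+u+v$ is a tournament set. For distinct $x,x'\in Z$, the set $\{x,x',u,v,z\}$ already contains two diamonds of $L'$. By Fact~\ref{fact:tour}(c), $\{x,x',u,z\}$ and $\{x,x',v,z\}$ are not diamonds in $L'$, and hence not in $K$. Thus no diamond in $Z+z+u$ contains $u$, and no diamond in $Z+z+v$ contains $v$. By Fact~\ref{fact:tour}(b), $Z+z$ satisfies \eqref{eq:Z}. This contradicts the maximality of $Z$ and proves the claim.

\medskip\noindent\emph{Number of queries.} There are $N(N+1)/2$ minors of order at most two. Apart from queries that lead to progress, line~\ref{line:start} makes at most four queries if $uv\in E$, and none otherwise. Each pair $uv$ occurs at most once, and each progress costs at most three queries. The total is at most $N(N+1)/2+4|E|+3|E|$. All the computations take polynomial time.

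\medskip\noindent\emph{Lower bound.} Take a symmetric $K$ with eigenvalues in $(0,1)$ whose $N(N+1)/2$ entries are positive and algebraically independent over $\mathbb Q$. Suppose that an algorithm makes fewer than $N(N+1)/2$ queries on $K$. The queried minors are integer polynomials in these entries, so their Jacobian has maximal rank at $K$, and constant rank nearby. By the constant rank theorem, there is a symmetric $K'\neq K$, arbitrarily close to $K$, that gives the same answers. It is admissible and has positive entries, so it differs from $K$ in a minor of order at most two. The algorithm fails on $K$ or on $K'$. \qed

\subsection{Limits of the assignment problem}

We first note that, without genericity, minors of large order cannot be avoided, even in the dense signed case of \cite{Bru}.

\begin{proposition}\label{prop:order}
For every $N\ge4$, there are two dense admissible matrices in $\TT$ that have the same principal minors of order less than $N$ and different determinants.
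\end{proposition}

\begin{proof}
Let $P$ be tridiagonal with zero diagonal and all off-diagonal band entries equal to $1$, except that $P_{2,1}=P_{N,N-1}=-3$. Let $P'$ be $P$ with the entries $(N-1,N)$ and $(N,N-1)$ exchanged. Adding the all-ones matrix gives dense matrices $A,A'\in\TT$. The minor $\det(A_J)$ is $\det(P_J)$ plus the sum of all cofactors of $P_J$. For $i<j$, the sum of the cofactors $(i,j)$ and $(j,i)$ vanishes unless $[i,j]\subseteq J$. In that case it equals
\[
\pm\Big(\prod_{i\le l<j}P_{l,l+1}+\prod_{i\le l<j}P_{l+1,l}\Big)\det\big(P_{J\setminus[i,j]}\big).
\]
Since $P\equiv P'$, the exchange affects only the term $i=1$, $j=N$, where the bracket goes from $10$ to $-6$. The matrices $\frac12I+\eta A$ and $\frac12I+\eta A'$ are as required for small $\eta>0$.
\end{proof}

Finally, the symmetry of the zero pattern cannot be dropped from Theorem~\ref{thm:pattern}.

\begin{theorem}\label{thm:lower}
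Let $N\ge5$ and $k=\lfloor(N-1)/2\rfloor$. Every deterministic algorithm that solves PMA for all admissible $N\times N$ matrices makes at least $2^k$ queries on one of them. A randomized algorithm that succeeds with probability $2/3$ makes at least $2^k/3$ queries in expectation on one of them.
\end{theorem}

\begin{proof}
Assume $N=2k+1$, adding an isolated vertex if $N$ is even. Name the vertices $a_0,\ldots,a_k$ and $b_1,\ldots,b_k$. For $F\subseteq[k]$, define $A^F$ as follows. Its diagonal entries are $1$. The four entries between $b_i$ and $a_{i-1},a_i$ are $1/4$. The entry $(a_{i-1},a_i)$ is $1/16$ if $i\in F$, and the entry $(a_i,a_{i-1})$ is $1/16$ if $i\notin F$. The entry $(a_k,a_0)$ is $1/4$, and all other entries are $0$. Let $A^*$ be $A^\emptyset$ with the entry $(a_k,a_0)$ set to $0$. If $K$ is half of any of these matrices, every $K-\mathbf 1_J$ is strictly diagonally dominant. Its determinant then has sign $(-1)^{|J|}$, so $K$ is admissible.

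To compute $\det(A^F_J)$, eliminate the $b_i\in J$. The diagonal of the Schur complement does not depend on $F$. Writing $[\cdot]$ for an indicator, its entries $(a_{i-1},a_i)$ and $(a_i,a_{i-1})$ are
\[
\tfrac1{16}\big([i\in F]-[b_i\in J]\big)\qquad\text{and}\qquad\tfrac1{16}\big([i\notin F]-[b_i\in J]\big).
\]
Exactly one of them is zero. So the only nontrivial cycle that can contribute is $a_0\to a_1\to\cdots\to a_k\to a_0$. It contributes exactly when $J=J_F:=\{a_0,\ldots,a_k\}\cup\{b_i:i\notin F\}$. Hence $A^F$ and $A^*$ differ in the minor $J_F$ and in no other. On the input $A^*/2$, a deterministic algorithm must therefore query each of the $2^k$ sets $J_F$, and a randomized one must query each with probability at least $1/3$.
\end{proof}

\section{Conclusion}

Every signed DPP is determined, among signed DPP's, by at most $4N^2$ of its inclusion probabilities. These can be chosen adaptively, and a kernel computed from them, in polynomial time. Polynomial time reconstruction extends to all matrices with a symmetric zero pattern, but not to all kernels.

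Two questions remain. First, for $\CC$, and for inadmissible signed matrices with zeros on the diagonal, we only know that the number of queries lies between orders $N^2$ and $N^3$. In the signed case, the only use of the nonzero diagonal is Lemma~\ref{lem:batch}(c). Second, we have assumed exact minors, as in \cite{Bru}. Guarantees for approximate minors are proved in \cite{BU} under a quantitative genericity condition, and we do not obtain an analogue here.

\appendix
\section{Appendix: Computing the class of a rigid signing}

We complete the proof of Lemma~\ref{lem:rigid}. Let $L$ be a rigid signing on $U$. Fix an edge $xy$, in this order. Let $\mathcal X$ be the family of sets $X$ with $x\in X$ and $y\notin X$ whose two off-diagonal blocks have rank one. It consists of cuts, together with $\{x\}$ and $U-y$. For these two sets, \eqref{eq:delta} lies in the span of the switchings and $\eps$. Every cut belongs to $\mathcal X$ for some edge $xy$.

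A set $X$ with $x\in X$ and $y\notin X$ is in $\mathcal X$ if and only if
\[
L_{i,j}L_{x,y}=L_{i,y}L_{x,j}\quad\text{and}\quad L_{j,i}L_{y,x}=L_{y,i}L_{j,x}\qquad\text{for all }i\in X,\ j\notin X.
\]
As in Cunningham's algorithm for splits \cite{Cun}, each pair $(i,j)$ that violates this is an implication $i\in X\Rightarrow j\in X$. So $\mathcal X$ is closed under union and intersection. For each $i\neq y$, a graph search finds the smallest member $X(i)$ that contains $i$.

We claim that $\delta_{X\cup X'}\,\delta_{X\cap X'}=\delta_X\,\delta_{X'}$ for $X,X'\in\mathcal X$. By \eqref{eq:delta}, this is immediate on every edge, except on an edge $ij$ with $i\in X\setminus X'$ and $j\in X'\setminus X$. There it says that $\eps_{ij}=\eps_{iy}\eps_{jy}$. In this case, $X$ and $X'$ are cuts, and Fact~\ref{fact:cut}(a) shows that $\{x,y,i,j\}$ is a clique with the two flat squares $xi|yj$ and $xj|yi$. So its magnitudes have the form $\mu_a\mu_b$, and all its $4$-cycles are positive. If the triangle $ijy$ were negative, the clique would be a transitive tournament set, contradicting rigidity. This proves the claim.

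A member of $\mathcal X$ that is not of the form $X(i)$ is the union of two smaller members. By the claim and induction on $|X|$, the vectors $\delta_{X(i)}$ span all the $\delta_X$ with $X\in\mathcal X$. Letting $xy$ range over the ordered edges gives a spanning set of size $O(N^3)$, and Gaussian elimination gives equations for the class.

\end{document}
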